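\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Hilbert Irreducibility over Torsion Fields and Division Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every elliptic curve over $\Q$ has the Hilbert property over the field generated by its torsion points. This answers a question of Bary-Soroker, Fehm, and Petersen. The same holds over $\Q^{\ab}$ and over the torsion field of any nonzero abelian variety over $\Q$. We also prove an irreducibility theorem with explicit specializations over division fields of tori. If $\gamma_1,\ldots,\gamma_g$ are multiplicatively independent elements of a number field $k$ and $F$ satisfies the usual pull-back condition, then $F(\gamma_1^{1/N},\ldots,\gamma_g^{1/N},Y)$ is irreducible over $k^{\ab}(\gamma_1^{1/\infty},\ldots,\gamma_g^{1/\infty})$ for all large $N$.
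\end{abstract}

\section{Introduction}

This paper concerns Hilbert irreducibility for algebraic groups over the infinite fields generated by their torsion points and division points. Let $V$ be a geometrically integral variety over a field $L$ of characteristic zero. One says that $V$ has the \emph{Hilbert property} over $L$ if $V(L)$ is not thin.\footnote{A subset of $V(L)$ is thin if, apart from a set that is not Zariski dense, it lies in a finite union of sets $\pi_i(Y_i(L))$, where $Y_i$ is normal and integral and $\pi_i:Y_i\to V$ is finite and surjective of degree at least $2$. For smooth proper $V$, the \emph{weak} Hilbert property is defined in the same way, using only ramified $\pi_i$.} By the weak Mordell--Weil theorem, an elliptic curve never has this property over a number field. Bary-Soroker, Fehm, and Petersen \cite[Question 1.8]{BFP} asked whether an elliptic curve $E$ over $\Q$ has it over $\Q(E_{\tor})$. We show that it does. Write $\Q^{(2)}$ for the compositum of all quadratic fields.

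\begin{theorem}
\label{intro1}
Let $E$ be an elliptic curve over $\Q$ and let $A$ be a nonzero abelian variety over $\Q$. Let $L$ be a Galois extension of $\Q$ with $\Q^{(2)}\subset L\subset \Q(A_{\tor})$. Then $E$ has the Hilbert property over $L$. In particular, $E$ has the Hilbert property over $\Q(E_{\tor})$ and over $\Q^{\ab}$.
\end{theorem}

This is a case of Theorem \ref{main}, which also shows that an elliptic curve over any Hilbertian field $k$ of characteristic zero has the Hilbert property over $k^{\ab}$.

Over division fields of tori the existence of good specializations is known, and the difficulty is to name some. Dvornicich and Zannier \cite{DZ} showed that roots of unity serve over the cyclotomic closure of a number field. Our second result is a counterpart for radicals.

\begin{theorem}
\label{intro2}
Let $k$ be a number field and let $\gamma_1,\ldots,\gamma_g\in k^*$ be multiplicatively independent. Let $k_\infty$ be the field obtained from $k^{\ab}$ by adjoining all roots of the $\gamma_i$. Let $F\in k[X_1,\ldots,X_g,Y]$ have positive degree in $Y$, and suppose that $F(X_1^m,\ldots,X_g^m,Y)$ is irreducible over $\bar k$ for every $m\geq 1$. Then for all sufficiently large $N$ and every choice of $N$-th roots,
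\begin{equation*}
F\left(\gamma_1^{1/N},\ldots,\gamma_g^{1/N},Y\right)
\end{equation*}
is irreducible over $k_\infty$.
\end{theorem}

The two proofs are independent. For Theorem \ref{intro1}, the obvious points to try are those with rational $x$-coordinate, as in \cite{FrJ}. These can form a thin set: if $(e,0)$ is a rational point of order two, they all lift over $\Q^{(2)}$ to the unramified cover $z^2=x-e$. We instead project $E$ to $\PP^1$ from a suitable quadratic point. The four branch points can then be made conjugate to one another. As a result, no nontrivial cover from a given finite list is abelian over $\PP^1$, and Hilbert's theorem transfers this to the fibers. A torsion field, on the other hand, has few nonabelian subfields of bounded degree.

For Theorem \ref{intro2}, a point of a ramified cover over $k_\infty$ yields, by conjugation, a large supply of algebraic power series with coefficients in one field of degree $N^{O(1)}$. We combine them into a function of small height that vanishes to high order. Ramification at the primes dividing $N$ then forces more divisibility on its leading form than the product formula allows.

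In Section \ref{apps} we treat products of elliptic curves, certain hyperelliptic Jacobians, and nested radicals. Our arguments do not answer the following two questions.

\begin{question}
Let $E$ be an elliptic curve over an arbitrary number field $k$. Does $E$ have the Hilbert property over $k(E_{\tor})$?
\end{question}

\begin{question}
Does the analogue of Theorem \ref{intro2} hold for the division points $P/N$ of a point $P$ that generates a Zariski dense subgroup of an abelian variety?
\end{question}

\section{Overview of Previous Results}

A field is Hilbertian when $\PP^1$ has the Hilbert property over it. Kuyk proved that abelian extensions of Hilbertian fields are Hilbertian (see \cite[\S16.11]{FJ}), and Jarden \cite{Jar} proved that torsion fields of abelian varieties over number fields are Hilbertian.

Corvaja and Zannier \cite{CZ} used the Chevalley--Weil theorem to show that a smooth projective variety with the Hilbert property over a number field is algebraically simply connected. This led them to the weak Hilbert property. It was established in \cite{CDJLZ} for abelian varieties over number fields with a dense set of rational points.

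The work closest to Theorem \ref{intro1} is \cite{BFP}. There the weak Hilbert property is proved for elliptic curves over $\Q$, over the fields $\Q^{\ab}$ and $\Q(A_{\tor})$. The authors note that $2E(L)$ has infinite index in $E(L)$ for $L=\Q(E_{\tor})$, which removes one obstruction to the full property. The full property requires the same of every isogeny onto $E$ of degree greater than one, including the cyclic ones. Table \ref{table} compares these results.

\begin{table}[ht]
\caption{Hilbert properties of the line and of abelian varieties.}
\label{table}
\centering
\small
\begin{tabular}{|l|l|l|c|}
\hline
Source & Variety & Field & Property\\
\hline
Kuyk & $\PP^1$ & $k^{\ab}$ & full\\
\hline
Jarden \cite{Jar} & $\PP^1$ & $k(A_{\tor})$ & full\\
\hline
\cite{CDJLZ} & $A$ with $A(k)$ dense & number field $k$ & weak\\
\hline
\cite{BFP} & $E/\Q$ & $\Q^{\ab}$, $\Q(A_{\tor})$ & weak\\
\hline
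Theorem \ref{intro1} & $E/\Q$ & $\Q^{(2)}$, $\Q^{\ab}$, $\Q(A_{\tor})$ & full\\
\hline
\end{tabular}
\end{table}

The results closest to Theorem \ref{intro2} are those of Dvornicich and Zannier \cite{DZ} and Zannier \cite{Zan}. They treat torsion points of tori over cyclotomic fields, and multiples of a point over a number field. They rest on Loxton's theorem that a cyclotomic integer with bounded conjugates is a sum of boundedly many roots of unity. We know no substitute for that theorem in $k_\infty$, and we argue with an auxiliary function instead.

The devices we combine have well-known origins. The determinants of derivatives are Shidlovsky's, and the slope inequalities are Bost's \cite{Bost}. The differential of a root of unity was computed by Fontaine \cite{Fon}. Ramification at roots of unity is also used with auxiliary polynomials by Amoroso and Zannier \cite{AZ}.

\section{Irreducibility, Galois Theory, and Slopes}

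We collect the results that will be quoted. All fields have characteristic zero. We use Hilbert irreducibility in the following form \cite[Cor.~12.2.3 and Lemma 13.1.1]{FJ}.

\begin{theorem}
\label{HIT}
Let $k$ be a Hilbertian field and let $M/k$ be finite. Given finitely many finite Galois extensions of $M(t)$, there are infinitely many $\tau\in k$ such that the place $t=\tau$ is unramified and has full decomposition group in each of them.
\end{theorem}

The only fact we need about torsion fields is the main result of \cite{CD}.

\begin{theorem}[Checcoli, Dill]
\label{CD}
Let $A$ be an abelian variety over a number field $k$. Every Galois subextension of $k(A_{\tor})/k$ whose group has finite exponent is contained in an abelian extension of some finite extension of $k$.
\end{theorem}

In the notation of Theorem \ref{intro2}, Kummer theory identifies $\Gal(k_\infty/k^{\ab})$ with a subgroup of $\hat\Z(1)^g$, and there is an integer $c\geq 1$ with
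\begin{equation}
\label{kummer}
\Gal(k_\infty/k^{\ab})\supset c\,\hat\Z(1)^g .
\end{equation}
With $k(\mu_\infty)$ in place of $k^{\ab}$ this is classical (see \cite{Rib}). Since $\Gal(\bar k/k)$ acts on $\hat\Z(1)^g$ by the cyclotomic character, taking commutators gives \eqref{kummer}.

A Hermitian bundle $\cN$ over a number field $K$ is a projective $\co_K$-module of finite rank with Hermitian norms at the infinite places. We divide Arakelov degrees by $[K:\Q]$, and write $\mu_{\max}$ and $\mu_{\min}$ for the first and last slopes of the Harder--Narasimhan filtration. For the following facts see \cite{Bost} and \cite[\S\S6--7]{Gau}.

\begin{theorem}[Bost]
\label{slopes}
\textup{(a)} If a nonzero $\co_K$-linear map $\cN_1\to\cN_2$ has norm at most $C$ at every infinite place, then $\mu_{\min}(\cN_1)\leq\mu_{\max}(\cN_2)+\log C$.

\textup{(b)} With the quotient norms on symmetric powers,
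\begin{equation*}
\mu_{\max}(\Sym^\ell\cN)\leq \ell\,(\mu_{\max}(\cN)+C'),
\end{equation*}
where $C'$ depends only on the rank of $\cN$.
\end{theorem}

\section{Theorems and Proofs}

\subsection{Elliptic curves}

\begin{theorem}
\label{main}
Let $k$ be a Hilbertian field and let $L/k$ be a Galois extension such that
\begin{enumerate}
\item[\textup{(i)}] $L$ contains every quadratic extension of $k$;
\item[\textup{(ii)}] for every $e$ there is a finite extension $M/k$ such that $FM/M$ is abelian for every Galois subextension $F/k$ of $L/k$ of degree at most $e$.
\end{enumerate}
Let $E$ be an elliptic curve over $k$. Then $E$ has the Hilbert property over $L$. More precisely, every thin subset of $E(L)$ omits infinitely many points defined over fields of the form $k(\sqrt{d_1},\sqrt{d_2})$, $d_1,d_2\in k$.
\end{theorem}

\begin{proof}
We begin with two lemmas. In both, $k'\subset L$ is a finite extension of $k$, $Y$ is a smooth projective geometrically integral curve over $k'$, and $t\in k'(Y)$ is nonconstant.

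\begin{lemma}
\label{lspec}
Suppose that $[k':k]\deg t\leq m$, and let $M$ be as in \textup{(ii)} for $e=m!$. Suppose that $k'M(Y)$ is not an abelian extension of $M(t)$. Let $\tau\in k$ satisfy the conclusion of Theorem \ref{HIT} for its Galois closure. Then no point $y\in Y(L)$ has $t(y)=\tau$.
\end{lemma}

\begin{proof}
Let $y$ be such a point. By the choice of $\tau$, the Galois closure of $k'M(y)/M$ has the same group as the Galois closure of $k'M(Y)/M(t)$. This group is nonabelian. But $k'(y)$ is a subfield of $L$ of degree at most $m$ over $k$, so its Galois closure $F$ lies in $L$ and has degree at most $m!$. Thus $k'M(y)\subset FM$ is abelian over $M$, a contradiction.
\end{proof}

\begin{lemma}
\label{linertia}
Let $M/k$ be finite. Suppose that $t$ is the composite of an unramified cover $\pi:Y\to C$ and a double cover $C\to\PP^1$ whose branch points are the roots of a polynomial irreducible over $M$. If $k'M(Y)/M(t)$ is abelian, then $\deg\pi=1$.
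\end{lemma}

\begin{proof}
Exactly one place of $M(t)/M$ ramifies in $k'M(Y)$, and its ramification index is $2$. As the extension is abelian, all places above it have the same inertia group. The fixed field of this group of order $2$ is unramified everywhere over $M(t)$, so it is a constant extension. Hence $2\deg\pi=\deg t\leq 2$.
\end{proof}

Now let a thin subset of $E(L)$ be given. Up to a finite set, it is contained in $\bigcup_i\pi_i(Y_i(L))$ for finitely many covers of degree at least $2$. A normal integral curve with a rational point is geometrically integral, so we may assume that each $Y_i$ is. Let $k_1\subset L$ be a finite extension of $k$ over which all the covers are defined. Put $m=4[k_1:k]\max_i\deg\pi_i$ and let $M$ be as in (ii) for $e=m!$. The field $M$ is now fixed, and we choose a map $E\to\PP^1$ to suit it.

Write $E$ as $y^2=f(x)=x^3+ax+b$. For a point $R=(r,s)$ of $E$ with $s\neq0$, let
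\begin{equation*}
t=\frac{y-s}{s(x-r)}.
\end{equation*}
Then $st$ is the slope of the line through $R$ and a variable point. So $t$ has degree $2$, and its fibers are the pairs $\{Q,-R-Q\}$. The line of slope $\lambda$ through $R$ meets $E$ again where
\begin{equation*}
x^2+(r-\lambda^2)x+r^2+a+\lambda^2r-2\lambda s=0.
\end{equation*}
For $\lambda=st$ the discriminant of this quadratic is
\begin{equation}
\label{quartic}
G(r,t)=f(r)^2t^4-6rf(r)t^2+8f(r)t-3r^2-4a,
\end{equation}
which does not involve $s$. The roots of $G(r,t)$ are the values of $t$ at the four points $Q$ with $2Q=-R$. When $R$ is the generic point of $E$, these four points are conjugate over $\bar k(R)$. Therefore $G$ is irreducible in $\bar k(r)[t]$.

By Theorem \ref{HIT} we can choose $r\in k$, with $f(r)\neq0$ and $s=\sqrt{f(r)}$, so that $G(r,t)$ is irreducible over $M$ and
\begin{equation}
\label{branch}
R+B+B'\neq 0\quad\text{for all branch points $B,B'$ of the covers $\pi_i$}.
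\end{equation}
Indeed, \eqref{branch} excludes only finitely many $r$. Let $k'=k_1(s)$, which lies in $L$ by (i). Viewing $t$ as a function on $Y_i$, we have $[k':k]\deg t\leq m$.

We claim that no extension $k'M(Y_i)/M(t)$ is abelian. Suppose one is. Then the ramification index of $Y_i\to\PP^1$ is constant on each geometric fiber. Let $B$ be a branch point of $\pi_i$ and let $B'=-R-B$. By \eqref{branch}, $B'\neq B$, so $E\to\PP^1$ is unramified at both points. Since $t(B)=t(B')$, the point $B'$ is also a branch point of $\pi_i$, contrary to \eqref{branch}. So $\pi_i$ is unramified, and Lemma \ref{linertia} gives $\deg\pi_i=1$. This proves the claim.

By Theorem \ref{HIT} and Lemma \ref{lspec}, there are infinitely many $\tau\in k$ such that no $Y_i$ has an $L$-point with $t=\tau$. The points of $E$ with $t=\tau$ are defined over $k(\sqrt{f(r)},\sqrt{G(r,\tau)})\subset L$, and they lie outside every $\pi_i(Y_i(L))$.
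\end{proof}

\begin{proof}[Proof of Theorem \ref{intro1}]
Condition (i) holds by assumption. The compositum of the Galois subextensions of $L/\Q$ of degree at most $e$ has exponent dividing $e!$, so (ii) follows from Theorem \ref{CD}. For the last statement, the Weil pairing and the Kronecker--Weber theorem give $\Q^{(2)}\subset\Q^{\ab}\subset\Q(E_{\tor})$.
\end{proof}

Taking $M=k$ in (ii), we obtain an elliptic form of Kuyk's theorem.

\begin{corollary}
\label{kuyk}
Every elliptic curve over a Hilbertian field $k$ has the Hilbert property over $k^{\ab}$.
\end{corollary}

\subsection{Division points of tori}

We now take $k$, $\gamma_1,\ldots,\gamma_g$, and $k_\infty$ as in Theorem \ref{intro2}.

\begin{theorem}
\label{roots}
Let $P\in\co_k[X_1,\ldots,X_g,Y]$ be monic in $Y$ and absolutely irreducible. Suppose that the extension of $k(X_1,\ldots,X_g)$ defined by $P$ is ramified along some prime divisor of $\Gm^g$. If $N$ is sufficiently large and $x=(x_1,\ldots,x_g)$ satisfies $x_i^N=\gamma_i$ for all $i$, then $P(x,Y)$ has no root in $k_\infty$.
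\end{theorem}

\begin{proof}
Enlarging $k$, we may assume that the branch divisors in $\Gm^g$ are geometrically irreducible. Let $\mathcal D$ be one of them. After reordering the coordinates, $\mathcal D$ is not invariant under scaling $X_1$. Let $d=\deg_YP$ and let $\Delta$ be the discriminant of $P$ with respect to $Y$.

We first fix a small $\epsilon$ with $0<\epsilon<1/6$, then take $N$ large, and finally let a parameter $D$ tend to infinity. Constants implied by $O$ depend only on $k$, the $\gamma_i$, and $P$. Those implied by $O_N$ may depend on everything except $D$. Suppose that $P(x,y)=0$ with $y\in k_\infty$.

With $c$ as in \eqref{kummer}, let $N'=N/(N,c)$ and let $\zeta$ be a primitive $N'$-th root of unity. There are $\sigma_1,\ldots,\sigma_g\in\Gal(k_\infty/k^{\ab})$ such that $\sigma_i$ multiplies $x_i$ by $\zeta$ and fixes the other coordinates of $x$. We work at the point
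\begin{equation*}
z=(z_0,\ldots,z_g)=(\zeta,x_1,\ldots,x_g)
\end{equation*}
of $\Gm^{g+1}$, with coordinates $X=(X_0,\ldots,X_g)$ and local parameters $t_0,\ldots,t_g$ given by $X_i=z_i(1+t_i)$. We write $\ord$ for the order of vanishing at $z$.

\begin{lemma}
\label{lfield}
\textup{(a)} There is a Galois extension $K/k$ containing $\zeta,x_1,\ldots,x_g,y$ with $n=[K:\Q]\leq N^{g+2}$.

\textup{(b)} Every nonzero $Q\in k[X]$ satisfies $\ord Q\leq N^{-1/2}\deg Q$. In particular, $\Delta(x)\neq0$.
\end{lemma}

\begin{proof}
Let $N_1=d!\,cN$ and let $K_1$ be the splitting field over $k$ of $\prod_i(Y^{N_1}-\gamma_i)$. The group $cN\hat\Z(1)^g$ fixes $x$ and so permutes the roots of $P(x,Y)$. Hence $N_1\hat\Z(1)^g$ fixes $y$, which means that $y\in K_1k^{\ab}$. Therefore $K=K_1(y)$ is the compositum of $K_1$ and an abelian extension of $k$. It is Galois over $k$ of degree at most $dN_1^{g+1}$, and (a) follows.

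For (b), let $\phi$ be the minimal polynomial of $\zeta$ over $k$ and write $Q=\phi(X_0)^sQ_1$ with $s$ maximal. Then $s\leq\deg Q/\deg\phi$. Applying the $\sigma_i$, we see that the nonzero polynomial $Q_1(\zeta,X_1,\ldots,X_g)$ vanishes to order at least $\ord Q-s$ on the whole grid $\prod_ix_i\mu_{N'}$. The Schwartz--Zippel lemma with multiplicities gives $\ord Q-s\leq\deg Q/N'$. Finally, $1/\deg\phi+1/N'\leq N^{-1/2}$ for large $N$.
\end{proof}

For each integer $a$ with $1\leq a\leq N^\epsilon$, let
\begin{equation*}
\varphi_a(X)=(X_0^aX_1,X_2,\ldots,X_g),\qquad \Delta_a=\Delta\circ\varphi_a.
\end{equation*}
Since $\varphi_a(z)=\sigma_1^ax$, there is a unique $\eta_a\in K[[t_0,\ldots,t_g]]$ with constant term $y_a=\sigma_1^ay$ such that $P(\varphi_a(X),\eta_a)=0$. Let $\mathcal R=k(X)$. By a \emph{module} we mean a finite-dimensional $\mathcal R$-space of algebraic functions stable under all $\partial/\partial X_i$. Maps of modules commute with these derivations.

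\begin{lemma}
\label{lsimple}
For each set $I$ of indices $a$, the field $\mathcal R(\eta_a:a\in I)$ contains a simple module $\cL_I$, and these can be chosen pairwise nonisomorphic.
\end{lemma}

\begin{proof}
The map $(X_0,\varphi_a)$ is an automorphism of $\Gm^{g+1}$. So $\mathcal D_a=\varphi_a^{-1}\mathcal D$ is a prime divisor along which $\mathcal R(\eta_a)$ ramifies. For $b\neq a$, the field $\mathcal R(\eta_b)$ is unramified along $\mathcal D_a$. Otherwise $\mathcal D_a=\varphi_b^{-1}\mathcal D'$ for a branch divisor $\mathcal D'$. Setting $X_0=1$ gives $\mathcal D'=\mathcal D$, and then $\mathcal D$ is invariant under scaling $X_1$.

In the Galois group of the normal closure of the field generated by all the $\eta_a$, let $\Gamma_a$ be the normal subgroup generated by the inertia groups above $\mathcal D_a$. It moves $\eta_a$ and fixes $\eta_b$ for $b\neq a$. The average $e_a$ over $\Gamma_a$ commutes with the derivations and with the Galois group, so it preserves every intermediate field. Consider the module of elements of $\mathcal R(\eta_a:a\in I)$ killed by $e_a$ for all $a\in I$. It contains $\prod_{a\in I}(\eta_a-e_a\eta_a)\neq0$. Let $\cL_I$ be a simple submodule of it.

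The field generated over $\bar k(X)$ by the conjugates of $\cL_I$ is ramified along $\mathcal D_a$ exactly when $a\in I$. This field depends only on the isomorphism class of $\cL_I$. Indeed, the field embeddings span $\Hom_{\mathcal R}(\cL_I,\bar{\mathcal R})$ over $\bar{\mathcal R}$, and hence they span over $\bar k$ the maps that commute with the derivations.
\end{proof}

From now on $I$ ranges over the sets of $j=\lceil(g+3)/\epsilon\rceil$ indices. For large $N$ there are at least $n$ such sets. Each $\cL_I$ has dimension at most $\rho=d^j$, and $\rho$ does not depend on $N$. Fix an $\mathcal R$-basis of $\cL_I$ inside $\co_k[X][\eta_a:a\in I]$. Let $V_I(D)$ be the space of combinations of this basis with coefficients in $k[X]$ of degree at most $D$. For a collection $S$ of sets $I$, put
\begin{equation*}
V_S(D)=\bigoplus_{I\in S}V_I(D),\qquad
\tau(S)=\limsup_{D\to\infty}\frac{\max\{\ord F\mid 0\neq F\in V_S(D)\}}{D},
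\end{equation*}
with $\tau(\emptyset)=0$. The sum is direct by Lemma \ref{lsimple}.

Fix a nonzero $q\in k[X]$ that clears the denominators in the matrices of the derivations in these bases. By the \emph{derivatives} of $F\in V_S(D)$ we mean its images under products of at most $\sum_{I\in S}\dim\cL_I$ operators $q\,\partial/\partial X_i$. They lie in $V_S(D+O_N(1))$ and have order at least $\ord F-O_N(1)$. They span the module generated by $F$. By Lemma \ref{lsimple}, this module is the sum of those $\cL_I$ in which $F$ has a nonzero component.

\begin{lemma}
\label{ltau}
If $S$ consists of all the sets $I$, then $\tau(S)\geq1$. For any $S$ and any $I\notin S$,
\begin{equation*}
\tau(S\cup\{I\})\leq(\rho+1)\max\{\tau(S),N^{-1/2}\}.
\end{equation*}
\end{lemma}

\begin{proof}
Vanishing to order $D$ imposes at most $n\binom{D+g}{g+1}$ linear conditions over $k$. For the full collection $S$ we have $\dim V_S(D)\geq n\binom{D+g+1}{g+1}$, and the first statement follows.

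Now let $F=F_S+F_I$ be a nonzero element of $V_S(D)\oplus V_I(D)$. We may assume that $F_I\neq0$. If $F_S=0$, choose derivatives of $F$ that form a basis of $\cL_I$. Their determinant $Q\in k[X]$ is nonzero and has degree at most $\rho D+O_N(1)$. By Cramer's rule, $\ord Q\geq\ord F-O_N(1)$, and Lemma \ref{lfield}(b) applies.

If $F_S\neq0$, choose $\dim\cL_I+1$ linearly independent derivatives of $F$ and eliminate their components in $\cL_I$ by Cramer's rule. This gives a nonzero element of $V_S((\rho+1)D+O_N(1))$ of order at least $\ord F-O_N(1)$.
\end{proof}

Choose $S$ minimal with $\tau(S)\geq N^{-3\epsilon}$, and write $\tau=\tau(S)$. By Lemma \ref{ltau},
\begin{equation}
\label{taubound}
N^{-3\epsilon}\leq\tau\leq(\rho+1)N^{-3\epsilon}.
\end{equation}
Let $D$ run through a sequence for which $V_S(D)$ has an element of order $(\tau+o(1))D$. Put $T=\lceil5\tau D\rceil$ and
\begin{equation*}
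V=\bigoplus_{I\in S}\Big(\prod_{a\in I}\Delta_a^{2T}\Big)V_I(3D).
\end{equation*}

\begin{lemma}
\label{lorder}
Every nonzero element of $V$ has order less than $T$. The elements of order at least $\tau D/2$ form a subspace of dimension at least $3^{-g-1}\dim V$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the product of $\Delta_a^{2T}$ over all $a$. It has degree $O(N^{2\epsilon}T)$, which by \eqref{taubound} is at most $D/2$ for large $N$. So $V\subset V_S(4D)$, and the first statement follows from the definition of $\tau$.

By the minimality of $S$, an element of $V_S(D)$ of order $(\tau+o(1))D$ has all its components nonzero. Its derivatives therefore include an $\mathcal R$-basis $F_1,F_2,\ldots$ of $\bigoplus_{I\in S}\cL_I$. The elements $\Pi\sum_iQ_iF_i$ with $Q_i\in k[X]$ and $\deg Q_i\leq D$ lie in $V$ and have order at least $\tau D/2$. They form a space of the required dimension.
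\end{proof}

The powers of $\Delta_a$ in the definition of $V$ serve to clear denominators. To see this, let $\eta$ run over the roots of $P$ in an algebraic closure of $k(X_1,\ldots,X_g)$, and put
\begin{gather*}
\beta(Z)=\sum_{i\geq T}\binom{2T-1}{i}Z^i(1-Z)^{2T-1-i},\\
H_l=\Delta^{2T}\sum_\eta\eta^l\,\beta\Big(\prod_{\eta'\neq\eta}\frac{Y-\eta'}{\eta-\eta'}\Big).
\end{gather*}
Then $H_l$ is a symmetric integral polynomial in the roots, so it lies in $\co_k[X_1,\ldots,X_g,Y]$. Its degree is $O(T+l)$. By Cauchy's inequality on the unit polydisc, its coefficients are bounded by $e^{O(T+l)}$ at every infinite place. Since $\beta\equiv0\pmod{Z^T}$ and $\beta\equiv1\pmod{(Z-1)^T}$, we have
\begin{equation*}
H_l\equiv\Delta^{2T}\eta^l\pmod{(Y-\eta)^T}
\end{equation*}
for every root $\eta$.

Give $V$ the $\Q$-basis obtained from a $\Z$-basis of $\co_k$, the monomials in $X$, and the chosen bases of the $\cL_I$. In a basis element $F$, replace each factor $\Delta_a^{2T}\eta_a^l$ by $H_l(\varphi_a(X),Y_a)$, where the $Y_a$ are new variables. We obtain a polynomial $F^*\in\co_k[X,(Y_a)]$ with
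\begin{equation}
\label{star}
F\equiv F^*\quad\text{modulo the ideal generated by the }(Y_a-\eta_a)^T.
\end{equation}
Only $j$ indices $a$ occur in $F$. Hence $F^*$ has degree at most $5D$, and the sum of the absolute values of its coefficients is $e^{O(jT)}$ at every infinite place. We extend $F\mapsto F^*$ by linearity.

Set $Y_a=y_a$ in \eqref{star}. The $y_a$ have bounded conjugates and bounded denominators. The monomials in $z$ of degree at most $5D$ have conjugates and a common denominator bounded by $e^{O(D/N)}$, and $D/N\leq T$. Expanding such a monomial in $X$ to order less than $T$ introduces binomial coefficients of size at most $\binom{5D}{T}\leq(eN^{3\epsilon})^T$. For large $N$ we also have $j\leq\epsilon\log N$. So the Taylor coefficients of order less than $T$ of the basis elements have conjugates and a common denominator bounded by $N^{O(\epsilon T)}$.

Expanding these coefficients in a fixed basis of $K$, we can define the subspace in Lemma \ref{lorder} by independent integral linear equations of size $N^{O(\epsilon T)}$. By that lemma, the exponent in Siegel's lemma is at most $3^{g+1}$. The number of unknowns is $O_N(D^{g+1})$. We obtain a nonzero $F\in V$ with integer coordinates of size $N^{O(\epsilon T)}$, whose order $\ell$ satisfies $T/11\leq\ell<T$. Let $\Phi\in K[t_0,\ldots,t_g]$ be its leading form. Then
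\begin{equation}
\label{arch}
\|\Phi\|\leq N^{O(\epsilon\ell)}\quad\text{at every infinite place of }K.
\end{equation}

We turn to the finite places. Let $U_i$ be the linear map of $K^{g+1}$ that adds coordinate $0$ to coordinate $i$.

\begin{lemma}
\label{llattice}
There is an $\co_K$-lattice $\Lambda\supset\co_K^{g+1}$ in $K^{g+1}$ with the following properties. Let $\cN$ be the dual lattice of linear forms in $t_0,\ldots,t_g$, with the standard Hermitian norms.
\begin{enumerate}
\item[\textup{(a)}] $b\Phi\in\Sym^\ell\cN$ for a positive integer $b\leq e^{O(\ell)}$.
\item[\textup{(b)}] $\Lambda$ is preserved by the semilinear maps $U_i^{-1}\sigma_i$, $i=1,\ldots,g$.
\item[\textup{(c)}] The line $\cN\cap Kt_0$ has degree at most $-\frac12\log N+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ be a place of $K$ above a prime $p$, with uniformizer $\pi$. Let $W$ be the ring of integers of the maximal unramified subextension of $K_w/\Q_p$, and let $\psi\in W[u]$ be the Eisenstein polynomial of $\pi$. Put $\kappa=0$ if $p$ is unramified in $k$ and the $\gamma_i$ are units above $p$. For each of the finitely many other $p$, let $\kappa\geq1$ be an integer, large in terms of $k$ and $p$ only.

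In the power series ring $K_w[[u-\pi]]$, the element $h=\psi(u)/p^\kappa$ is a uniformizer. Consider the subring
\begin{equation*}
\mathcal B=\Big\{\sum_{i\geq0}b_i(u)h^i\ \Big|\ b_i\in W[u]\Big\}.
\end{equation*}
Evaluation at $\pi$ maps $\mathcal B$ onto $\co_w$ with kernel $h\mathcal B$. Consequently the leading coefficient of any element of $\mathcal B$, as a series in $h$, lies in $\co_w$. An element whose value at $\pi$ is a unit is a unit of $\mathcal B$.

The ring $\mathcal B$ contains the constants $\co_k$. This is clear when $\kappa=0$. Otherwise, let $\alpha$ be a member of a fixed $\Z$-basis of $\co_k$, with minimal polynomial $\phi$, and choose $\tilde\alpha\in W[u]$ with $\tilde\alpha(\pi)=\alpha$. For $\kappa$ large, $\phi'(\alpha)^2$ divides $p^\kappa$ in $\co_w$. So some multiple of $\phi'(\tilde\alpha)^2$ lies in $p^\kappa+\psi W[u]\subset p^\kappa\mathcal B^*$. Thus $\phi(\tilde\alpha)\in\phi'(\tilde\alpha)^2h\mathcal B$, and Newton's iteration converges in $\mathcal B$ to the constant $\alpha$.

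A \emph{lift} of $\xi\in K_w^*$ is an element $\tilde\xi=u^sv(u)$, with $s\in\Z$, $v\in W[u]$, and $v(\pi)$ a unit, such that $\tilde\xi(\pi)=\xi$. Put
\begin{equation*}
\omega(\xi)=\frac{p^\kappa\,\tilde\xi'(\pi)}{\xi\,\psi'(\pi)},\qquad\text{so that}\qquad
\tilde\xi=\xi\,(1+\omega(\xi)h+\cdots).
\end{equation*}
Two choices of $v$ differ by a multiple of $\psi$. So $\omega$ induces a homomorphism $K_w^*\to K_w/\co_w$ that does not depend on the lifts. If $\pi_1$ is another uniformizer, with Eisenstein polynomial $\psi_1$, then $\psi_1(\tilde\pi_1)=\psi\cdot v_1$ with $v_1\in W[u]$, and setting $u=0$ shows that $v_1(\pi)$ is a unit. By the chain rule, changing the uniformizer therefore multiplies $\omega$ by a unit. It follows that
\begin{equation*}
\Lambda_w=\co_w^{g+1}+\co_w\,\omega(z),\qquad\omega(z)=(\omega(z_0),\ldots,\omega(z_g)),
\end{equation*}
depends only on $w$ and $z$. It equals $\co_w^{g+1}$ for almost all $w$, so these local lattices define a lattice $\Lambda=\Lambda(z)$. By transport of structure, $\sigma_i\Lambda(z)=\Lambda(\sigma_iz)$. By the additivity of $\omega$, $\Lambda(\sigma_iz)=U_i\Lambda(z)$. This proves (b).

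For (a), take indeterminates $Z=(Z_0,\ldots,Z_g)$ and substitute
\begin{equation*}
X_i=\tilde z_i\,(1+Z_ih),\qquad Y_a=\tilde y_a
\end{equation*}
in \eqref{star}, with $\tilde y_a=0$ if $y_a=0$. Then $t_i=(\omega(z_i)+Z_i)h+\cdots$, so $F$ becomes $\Phi(\omega(z)+Z)h^\ell+\cdots$. Also $F\equiv F^*\pmod{h^T}$.

If $\kappa=0$, then $F^*$ becomes an element of $\mathcal B[Z]$. If $\kappa\geq1$, then $u^{\deg\psi}/p$ is a unit of $\mathcal B$, so a lift of $\xi$ lies in $p^{\lfloor\ord_p\xi\rfloor}\mathcal B$. A product of lifts is a lift, and the $z_i$ and $y_a$ have $\ord_p\geq-O(1/N)$. So $F^*$ becomes an element of $p^{-\nu}\mathcal B[Z]$, with $\nu=O(D/N)=O(\ell)$. Take $\nu=0$ when $\kappa=0$. Since $\ell<T$, comparing leading coefficients gives $\Phi(\omega(z)+Z)\in p^{-\nu}\co_w[Z]$. By homogeneity, $\Phi(\lambda\omega(z)+Z)\in p^{-\nu}\co_w[\lambda,Z]$. This says that $p^\nu\Phi$ has integral coefficients in a basis of $\Lambda_w$, and (a) follows.

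For (c), suppose that $p^s>2$ exactly divides $N'$. Roots of unity of order prime to $p$ lie in $W$, so $\omega(\zeta)\equiv\omega(\xi)$ for a primitive $p^s$-th root of unity $\xi$. Let $\phi$ be the $p^s$-th cyclotomic polynomial and write $\phi(\tilde\xi)=\psi\cdot v$ with $v\in W[u]$. Since $\tilde\xi(0)\equiv1\pmod p$, we have $\ord_p\phi(\tilde\xi(0))=1$, so $v(\pi)$ is a unit. Differentiating at $\pi$, we find
\begin{equation*}
\ord_p\omega(\xi)=\kappa-\ord_p\phi'(\xi)=\kappa-s+\frac1{p-1}.
\end{equation*}
A multiple $\alpha t_0$ lies in $\cN$ only if $\alpha$ and $\alpha\,\omega(\zeta)$ are integral at $w$. Summing over the places $w$ gives (c).
\end{proof}

We can now finish. By \eqref{arch} and Lemma \ref{llattice}(a), the line spanned by $\Phi$ in $\Sym^\ell\cN$ has degree at least $-O(\epsilon\ell\log N)$. For large $N$, Theorem \ref{slopes}(b) gives
\begin{equation*}
\mu_{\max}(\cN)\geq-O(\epsilon\log N).
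\end{equation*}
Let $\cN_1$ be the first step of the Harder--Narasimhan filtration after which the slope drops by more than $1$. If there is no such step, let $\cN_1=\cN$. All slopes of $\cN_1$ are at least $\mu_{\max}(\cN)-g$, so
\begin{equation}
\label{lower}
\deg\cN_1\geq-O(\epsilon\log N).
\end{equation}

The maps in Lemma \ref{llattice}(b) induce semilinear automorphisms of $\cN$ of norm at most $2$ at the infinite places. Twisting a bundle by an automorphism of $K$ does not change its slopes. Since $\log2<1$, Theorem \ref{slopes}(a) shows that the induced maps $\cN_1\to\cN/\cN_1$ are zero. Now $U_i$ commutes with $\sigma_i$, and $\sigma_i^n$ is trivial on $K$. So the space $K\cN_1$ is stable under $U_i^n$, which sends a linear form $\sum_lc_lt_l$ to itself plus $nc_it_0$. As this space is nonzero, it contains $t_0$.

The quotient of $\cN_1$ by the line $\cN\cap Kt_0$ embeds in the trivial Hermitian bundle with basis $t_1,\ldots,t_g$, so it has degree at most $0$. Lemma \ref{llattice}(c) now gives
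\begin{equation*}
\deg\cN_1\leq-\tfrac12\log N+O(1).
\end{equation*}
This contradicts \eqref{lower} when $\epsilon$ is small and $N$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro2}]
Enlarge $k$ so that the splitting field of $F$ over $k(X_1,\ldots,X_g)$ is regular over $k$, and let $\Gamma$ be its Galois group. Let $\Gamma_0$ be the subgroup generated by the inertia groups above the prime divisors of $\Gm^g$. By purity, the fixed field of $\Gamma_0$ defines an \'etale cover of $\Gm^g$. It is therefore contained in $\bar k(X_1^{1/m},\ldots,X_g^{1/m})$ for some $m$. The hypothesis on $F$ then shows that $\Gamma_0$ is transitive on the roots of $F$.

An intransitive subgroup $H$ of $\Gamma$ cannot contain $\Gamma_0$, so its fixed field is ramified. That field is generated by a root of a polynomial $P_H$ satisfying the hypotheses of Theorem \ref{roots}. Let $x$ lie outside a suitable fixed hypersurface. If $F(x,Y)$ is reducible over $k_\infty$, its Galois group over $k_\infty$ is such a subgroup $H$, and $P_H(x,Y)$ has a root in $k_\infty$. For large $N$, the point $x=(\gamma_i^{1/N})$ avoids the hypersurface by Lemma \ref{lfield}(b), whose proof does not involve $y$. Theorem \ref{roots} completes the proof.
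\end{proof}

\section{Applications and Examples}
\label{apps}

\subsection{Products of elliptic curves}

The Hilbert property over a fixed field is preserved by products \cite{BFP2}. Theorem \ref{intro1} therefore extends to higher dimensions.

\begin{corollary}
Let $A$ be a product of elliptic curves over $\Q$. Then $A$ has the Hilbert property over $\Q^{(2)}$, over $\Q^{\ab}$, and over $\Q(A_{\tor})$.
\end{corollary}

Thus the theorem of Corvaja and Zannier on fundamental groups does not carry over from number fields to $\Q^{(2)}$.

\subsection{Hyperelliptic Jacobians}

On a curve of genus at least $2$ the double cover of $\PP^1$ cannot be moved. Lemma \ref{linertia} still applies if its branch points are already conjugate. For ramified covers we use \cite[Theorem 1.4]{BFP}: an abelian variety over a number field $k$ has the weak Hilbert property over an abelian extension $L/k$ if each of its nonzero quotients over $L$ has infinite rank over $L$.

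\begin{theorem}
Let $k$ be a number field and let $G\in k[t]$ be irreducible of even degree at least $4$. Then the Jacobian $J$ of the smooth projective curve $C$ defined by $y^2=G(t)$ has the Hilbert property over $L=k^{\ab}$.
\end{theorem}

\begin{proof}
Let $\phi:A\to J$ be an isogeny over $L$ of degree greater than one. We claim that $\phi(A(L))$ has infinite index in $J(L)$. If not, finitely many translates of $\phi$ cover $J(L)$. Pull them back along the embedding $C\to J$ given by a point of $C(L)$. We get geometrically connected unramified covers of $C$, of degree greater than one, whose $L$-points cover $C(L)$. Since $C(L)$ contains the points $(\tau,\sqrt{G(\tau)})$ for $\tau\in k$, this contradicts Lemmas \ref{lspec} and \ref{linertia} with $M=k$.

Let $A_0$ be a nonzero quotient of $J$ by an abelian subvariety over $L$. Applying the claim to the pull-back of multiplication by $2$ on $A_0$, we see that $A_0(L)/2A_0(L)$ is infinite. So $A_0(L)$ has infinite rank. Every nonzero quotient is isogenous to such an $A_0$, and hence $J$ has the weak Hilbert property over $L$.

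Now consider finitely many covers of $J$ of degree greater than one. An unramified one with an $L$-point is a translate of an isogeny, so its image in $J(L)$ is a coset of a subgroup of infinite index. By B.~H.~Neumann's lemma, some $Q\in J(L)$ lies outside all these cosets. If $n$ is divisible by all the degrees, then $Q+nJ(L)$ also avoids them. The ramified covers pull back under the \'etale map $x\mapsto Q+nx$ to unions of ramified covers. By the weak Hilbert property, a Zariski dense subset of $Q+nJ(L)$ avoids their images too.
\end{proof}

\subsection{Nested radicals}

Ramanujan's identities
\begin{equation*}
\sqrt[3]{\sqrt[3]2-1}=\frac{1-\sqrt[3]2+\sqrt[3]4}{\sqrt[3]9},\qquad
\sqrt{\sqrt[3]5-\sqrt[3]4}=\frac{\sqrt[3]2+\sqrt[3]{20}-\sqrt[3]{25}}{3}
\end{equation*}
show that small values of $N$ can be exceptional in Theorem \ref{intro2}. For a given shape, only finitely many $N$ admit such an identity.

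\begin{corollary}
Let $k$, $\gamma_1,\ldots,\gamma_g$, and $k_\infty$ be as in Theorem \ref{intro2}, and let $m>1$. Let $f\in k[X_1,\ldots,X_g]$ have an irreducible factor of multiplicity one that is not a monomial. Then for all large $N$, the number $f(\gamma_1^{1/N},\ldots,\gamma_g^{1/N})$ is not of the form $\alpha y^m$ with $\alpha\in k$ and $y\in k_\infty$.
\end{corollary}

\begin{proof}
We may enlarge $k$ to contain $\mu_m$. Then every $\alpha\in k$ is an $m$-th power in $k^{\ab}$. For each $l\geq1$, the polynomial $f(X_1^l,\ldots,X_g^l)$ has a simple irreducible factor over $\bar k$. By Eisenstein's criterion, $F=Y^m-f$ satisfies the hypothesis of Theorem \ref{intro2}.
\end{proof}

For example, $\sqrt{1+2^{1/N}+3^{1/N}+5^{1/N}}$ lies in $\Q^{\ab}(2^{1/\infty},3^{1/\infty},5^{1/\infty})$ for only finitely many $N$.

\end{document}
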